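# Transition density estimation under slow mixing: an additive oracle inequality and the exact minimax rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacour (2007) proved oracle inequalities for the transition density of a stationary Markov chain with β-mixing coefficients of order $q^{-\gamma}$. She required $\gamma>14$ for the empirical risk and $\gamma>20$ for the integrated risk. We prove an oracle inequality for both risks, in quadratic and Hellinger loss, for arbitrary linear models and without logarithmic factors. Dependence contributes one additive term, which does not involve the models. On a square domain this term is $O(1/n)$ whenever the strong mixing coefficients are summable. We deduce that the minimax rate over anisotropic Besov balls is $n^{-\min\{\bar\sigma/(\bar\sigma+1),\,\gamma\}}$ for every smoothness and every $\gamma>0$, and that one estimator attains all these rates.

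## 1. Setting and previous results

We observe $X_0,\dots,X_n$ from a stationary Markov chain with kernel $P$ on a standard Borel space $E$. Relative to a σ-finite measure $\lambda$, written $dx$, the chain has transition density $\pi$, and its marginal law $\mu$ has density $f$. We estimate $\pi$ on $A=A_1\times A_2$ and assume throughout that
$$0<f_0\le f\le f_1\quad\text{on }A_1 .$$
Functions on $A$ are extended by zero. Put
$$\|t\|^2=\iint t^2\,dx\,dy,\qquad \|t\|_f^2=\iint t^2f(x)\,dx\,dy,\qquad \|t\|_n^2=\frac1n\sum_{i<n}\int t^2(X_i,y)\,dy ,$$
so that $\mathbb E\|t\|_n^2=\|t\|_f^2$. Let $d$ be the distance given by $\|\cdot\|$.

We use three measures of dependence:
$$\alpha_q=\sup_{B,B'}|\mathbb P(X_0\in B,X_q\in B')-\mu(B)\mu(B')|,\qquad \beta_q=\int\sup_B|P^q(x,B)-\mu(B)|\,\mu(dx),$$
$$v_n=\sup_{|h|\le1}\operatorname{Var}\Big(\frac1n\sum_{i<n}h(X_i)\Big).$$
We have $\alpha_q\le\beta_q$. The classical bound $|\operatorname{Cov}(h(X_0),h(X_q))|\le4\alpha_q$ gives
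$$v_n\le \frac1n\Big(1+8\sum_{q=1}^{n-1}\alpha_q\Big).\tag{1}$$

For $A=[0,1]^2$ and $\sigma=(\sigma_1,\sigma_2)\in(0,\infty)^2$, the seminorm of $B^\sigma_{2,\infty}(A)$ is $|t|_\sigma=\sup_{h>0}\sum_{i=1}^2h^{-\sigma_i}\omega_i(t,h)$. Here $\omega_i$ is the $L^2(A)$ modulus of smoothness of order $\lfloor\sigma_i\rfloor+1$ in direction $i$. Let $\bar\sigma$ be the harmonic mean of $\sigma_1,\sigma_2$, and set
$$\theta=\bar\sigma/(\bar\sigma+1)\in(0,1).$$

**Previous results.**

- Clémençon [7] obtained the rate $n^{-\theta}$ up to a logarithm, for isotropic classes and uniformly mixing chains.
- Lacour [9] bounded the quadratic risk by $C\inf_m\{d^2(\pi 1_A,S_m)+\dim(S_m)/n\}+C'/n$. Her models are tensor products of nested spaces of dimension at most $n^{1/3}$ that satisfy an $L^2$–$L^\infty$ inequality. She assumes geometric mixing or $\beta_q\le q^{-\gamma}$, with $\gamma>14$ for $\|\cdot\|_n$ and $\gamma>20$ for $\|\cdot\|$. She deduces the rate $n^{-\theta}$ under restrictions on $\sigma$, and proves it optimal. For isotropic models she notes that $\gamma>6$ suffices.
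- Akakpo and Lacour [1] treated inhomogeneous Besov classes for β-mixing data, using piecewise polynomials and a lower bound on the smoothness.
- Birgé [6] proved a Hellinger oracle inequality under a positive lower bound on averaged iterates of the transition density.
- Sart [12] bounded the *empirical* Hellinger risk with no mixing assumption, at the price of a factor $\log n$. His bound for the integrated risk keeps this factor. In dimension one its remainder is $O(1/n)$ for histograms with at most $n^{1-\zeta}/\log n$ cells per axis, provided $\gamma\ge5/\zeta-4$.
- Banerjee, Rao and Honnappa [2] extended Sart's approach to controlled chains. Their integrated bounds assume geometric strong mixing, and they point out that polynomial strong mixing is not covered.
- In regression, Ziemann and coauthors [16, 17] confine the effect of mixing to additive terms, under moment-equivalence conditions on the function class.

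To my knowledge, neither a model-free additive remainder nor the minimax rate under slow mixing was known for this problem.

## 2. Results

We treat two problems together. Each has a target $r$, a scale $\kappa$ and a range $J$.

- **(Q) Quadratic loss.** A bound $\pi\le M$ on $A$ is known. Set $r=\pi1_A$, $\kappa=M$, $J=[0,M]$.
- **(H) Hellinger loss.** Set $r=\sqrt\pi\,1_A$, $\kappa=1$, $J=[0,\infty)$.

**Theorem 1.** Let $(S_m)$ be any countable family of subspaces of $L^2(A)$, of finite dimensions $D_m\ge1$, with weights $\Delta_m$ such that $\sum_me^{-\Delta_m}\le1$. There is an estimator $\hat r$, built from this family, $f_0$ and $\kappa$ only, such that for every $n\ge1$
$$\mathbb E\|\hat r-r\|_n^2+f_0\,\mathbb E\|\hat r-r\|^2\le C\inf_m\Big\{f_1d^2(r,S_m)+\frac\kappa n\Big(\frac{f_1}{f_0}D_m+\Delta_m\Big)\Big\}+C\kappa R_n .\tag{2}$$
The constant $C$ is universal, and $R_n$ may be any of the following.

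**(a)** If $f\ge f_2>0$ on $A_2$, which is automatic when $A_2=A_1$, then for any $K>0$
$$R_n=\frac K{f_2}\,v_n+\mathbb P\big((X_0,X_1)\in A,\ \pi(X_0,X_1)>K\big).$$
In particular, $R_n=Mv_n/f_2$ is allowed if $\pi\le M$ on $A$.

**(b)** If $\pi\le M$ on $A$, then
$$R_n=\inf_{q\ge1}\{qM\lambda(A_2)/n+\beta_q\}.$$

**(c)** Suppose all $S_m$ lie in $\mathcal G\otimes L^2(A_2)$, where $\mathcal G$ is a finite-dimensional space of functions on $A_1$ with $\sup g^2\le\Lambda\,\mu(g^2)$ for $g\in\mathcal G$. Then
$$R_n=\Lambda\inf_{1\le q\le n}\{q\,e^{-\lfloor n/q\rfloor/(32\Lambda)}+\beta_q\}.$$

Parts (a) and (b) are the main contribution. Part (c) uses a standard Gram matrix argument and shows that the same estimator covers the whole setting of [9].

**Corollary 2.** Suppose $\pi$ is bounded on $A$. Then (2) holds with $R_n=O(1/n)$ in each of the following cases:

1. $A_1=A_2$ and $\sum_q\alpha_q<\infty$, for arbitrary models.
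2. The rectangle and the models are as in [9], with $\Delta_m=2D_m$, and $\beta_q=O(q^{-\gamma})$ for some $\gamma>2$.

*Proof.* The first case follows from (a) and (1). In the second, there is at most one model for each pair of factor dimensions, and $\sum_{i,j\ge1}e^{-2ij}\le1$. Part (c) applies with $\Lambda\asymp n^{1/3}$. Taking $q\asymp n^{2/3}/\log^2n$ gives $R_n=O(n^{(1-2\gamma)/3}\log^{2\gamma}n)$. ∎

For the minimax result take $E=\mathbb R$, $A=[0,1]^2$, and fix $L,c_0>0$ and $0<f_0<\min(1,f_1,M)$. Let $\mathcal C(\sigma,\gamma)$ be the class of stationary chains with
$$f_0\le f\le f_1\text{ on }[0,1],\qquad \pi\le M\text{ on }A,\qquad |r|_\sigma\le L,\qquad \alpha_q\le c_0q^{-\gamma}\ \ (q\ge1).$$

**Theorem 3.** In both problems, for all $\sigma\in(0,\infty)^2$ and all $\gamma>0$,
$$\inf_{\tilde r}\ \sup_{\mathcal C(\sigma,\gamma)}\mathbb E\|\tilde r-r\|^2\asymp n^{-\min(\theta,\gamma)}\qquad(n\to\infty).$$
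The upper bound is attained by an estimator that does not depend on $\sigma,\gamma,L,c_0$ or $f_1$. The lower bound already holds for irreducible chains with $\beta_q\le c_0q^{-\gamma}$.

Thus the rate $n^{-\theta}$ is attainable **if and only if $\gamma\ge\theta$**. In particular $\gamma=1$ suffices for every smoothness.

The condition on $A_2$ in (a) cannot be dropped, and (b) is sharp:

**Proposition 4.** Let $A=[0,1]\times[2,3]$ and $\gamma>0$. For large $n$ there are two chains with $1/2\le f\le1$ on $A_1$, $\pi\le1$ on $A$ and $\beta_q\le c_0q^{-\gamma}$, whose targets lie in a common one-dimensional space, such that every estimator has risk $\mathbb E\|\tilde r-r\|^2\ge c\,n^{-\gamma/(1+\gamma)}$ under one of them. Here $c>0$ does not depend on $n$.

**Scope.** Like the estimator of [6] and the second procedure of [12], ours is not computationally efficient. Unlike that of [9], it uses a lower bound $f_0$; see the remark ending Section 4. We do not settle whether the logarithm in Sart's assumption-free empirical bound is necessary.

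## 3. A coverage inequality

We first show that the trajectory detects any bounded nonnegative function of a transition as well as an independent sample would, up to an error that is the same for all functions.

Let $\mathcal N$ be the set of random variables $W$ with $\mathbb Ee^W\le1$. It contains $0$, it is convex, and it contains every variable bounded above by one of its elements. In particular $c\mathcal N+c'\mathcal N\subset(c+c')\mathcal N$ for $c,c'>0$.

Let $\nu$ be the law of $(X_0,X_1)$. Let $\Gamma\subset E^2$ be a measurable set on which $\nu$ has a density $w$ relative to $\mu\otimes\mu$, and set $w=0$ off $\Gamma$. Both marginals of $\nu$ equal $\mu$. After setting $w$ to zero on a null set of rows and columns, we may therefore assume
$$\int w(x,y)\,\mu(dy)\le1\ \text{ for all }x,\qquad\int w(x,y)\,\mu(dx)\le1\ \text{ for all }y .$$
For measurable $\varphi:E^2\to[0,1]$ vanishing off $\Gamma$, define the forward and backward compensators
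$$F(\varphi)=\sum_{i<n}\int(\varphi w)(X_i,y)\,\mu(dy),\qquad B(\varphi)=\sum_{i<n}\int(\varphi w)(x,X_{i+1})\,\mu(dx).$$
Their summands are the conditional expectations of $\varphi(X_i,X_{i+1})$ given $X_i$ and given $X_{i+1}$, respectively.

**Theorem 5.** There is a random variable $Z\ge0$, not depending on $\varphi$, such that for every such $\varphi$
$$n\nu(\varphi)-80F(\varphi)-nZ\in144\,\mathcal N .\tag{3}$$
Moreover:

1. If $w\le K$, then $\mathbb EZ\le64Kv_n$.
2. If $w(x,y)\le\bar w(y)$, then $\mathbb EZ\le256\,q\,\mu(\bar w)/n+64\beta_q$ for every $q\ge1$.

The proof uses three lemmas. The first combines forward and backward martingales, an idea that goes back to Lyons and Zheng [10].

**Lemma 6.** Both $B(\varphi)-4F(\varphi)$ and $F(\varphi)-4B(\varphi)$ lie in $6\mathcal N$.

*Proof.* Put $S=\sum_{i<n}\varphi(X_i,X_{i+1})$. For $z\in[0,1]$ we have $e^{-z}\le1-z/2$ and $e^{z/2}\le1+z$. Successive conditioning on the past shows that $F/2-S$ and $S/2-F$ lie in $\mathcal N$.

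The reversed sequence $X_n,\dots,X_0$ is also Markov, so likewise $B/2-S$ and $S/2-B$ lie in $\mathcal N$. Now write $B-4F=2(B/2-S)+4(S/2-F)$, and symmetrically for $F-4B$. ∎

The second lemma rescales $w$ so that each transition belongs to a row or a column of mass about one. It is a continuous version of the primal–dual doubling construction of a fractional matching and a vertex cover. We use the convention $1/\infty=0$.

**Lemma 7.** There are measurable $a,b:E\to[1,\infty]$ with the following properties. Let $\rho(x,y)=\min(a(x),b(y))$ when this is finite, and $\rho(x,y)=0$ otherwise. Let $k=\rho w$. Then:

- $\int k(x,y)\,\mu(dy)\le2$ for all $x$, and this integral is at least $1$ if $a(x)<\infty$;
- $\int k(x,y)\,\mu(dx)\le2$ for all $y$, and this integral is at least $1$ if $b(y)<\infty$;
- $w=0$ almost everywhere on $\{a(x)=b(y)=\infty\}$.

*Proof.* Start with $k_0=w$. Call a row or column *open at stage $j$* if the $\mu$-integral of $k_j$ along it is less than $1$, and *closed* otherwise. Put $k_{j+1}(x,y)=2k_j(x,y)$ if row $x$ and column $y$ are both open, and $k_{j+1}(x,y)=k_j(x,y)$ otherwise.

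A closed row or column never changes again, and an open one at most doubles. So all row and column integrals stay at most $2$.

Let $a(x)=2^j$, where $j$ is the first stage at which row $x$ is closed, and let $a(x)=\infty$ if it never closes. Define $b$ likewise for columns. Then $k_j=\min(2^j,a,b)\,w$.

By monotone convergence, the limit of $k_j$ has row and column integrals at most $2$. It is therefore finite almost everywhere, which gives the third claim. The limit dominates $k$ and equals $k$ on every row or column that closes. This gives the first two claims. ∎

The third lemma is the little Grothendieck inequality (see [11]). We include its proof.

**Lemma 8.** Let $G$ be a measurable map from $E$ to a separable Hilbert space, with $|G|\le1$. Then
$$\mathbb E\Big|\frac1n\sum_{i<n}G(X_i)-\mu(G)\Big|^2\le2v_n.$$

*Proof.* By monotone convergence over coordinates, assume that the space is Euclidean. Let $z$ be an independent standard Gaussian vector, and let $c=\mathbb E|z_1|$, so that $c^2>1/2$. The functions $h_z=|G|\operatorname{sign}\langle z,G\rangle$ satisfy $|h_z|\le1$ and $G=c^{-1}\mathbb E_z[h_zz]$.

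Put $H(z)=n^{-1}\sum_{i<n}h_z(X_i)-\mu(h_z)$. The vector in the statement equals $c^{-1}\mathbb E_z[H(z)z]$. By Bessel's inequality its squared norm is at most $2\,\mathbb E_zH(z)^2$. Take expectations over the chain. ∎

**Proof of Theorem 5.** Define
$$U(x)=\frac1n\sum_{i<n}k(x,X_{i+1}),\qquad V(y)=\frac1n\sum_{i<n}k(X_i,y),$$
$$Z_1=\int\frac2a\,1_{\{U<1/2\}}\,d\mu,\qquad Z_2=\int\frac2b\,1_{\{V<1/2\}}\,d\mu,\qquad Z=Z_1+Z_2 .$$

*Inequality (3).* Given $\varphi$, put
$$g(x)=\int\varphi w\,1_{\{a(x)\le b(y),\ a(x)<\infty\}}\,\mu(dy),\qquad h(y)=\int\varphi w\,1_{\{b(y)<a(x)\}}\,\mu(dx).$$
By Lemma 7, $\nu(\varphi)=\mu(g)+\mu(h)$. In the first integral $w=k/a$, and in the second $w=k/b$. Hence $g\le2/a$ and $h\le2/b$, so the functions
$$\varphi_1=\tfrac12g(x)\rho(x,y)1_\Gamma,\qquad\varphi_2=\tfrac12h(y)\rho(x,y)1_\Gamma$$
take values in $[0,1]$. The definitions and the bounds on the marginals of $k$ give
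$$F(\varphi_1)\le\sum_{i<n}g(X_i)\le F(\varphi),\qquad B(\varphi_1)=\tfrac n2\,\mu(gU),$$
$$B(\varphi_2)\le\sum_{i<n}h(X_{i+1})\le B(\varphi),\qquad F(\varphi_2)=\tfrac n2\,\mu(hV).$$
Also $\mu(g)\le2\mu(gU)+Z_1$ and $\mu(h)\le2\mu(hV)+Z_2$. Therefore
$$n\nu(\varphi)-nZ\le4B(\varphi_1)+4F(\varphi_2)\le80F(\varphi)+4W_1+4W_2+16W_3,$$
where
$$W_1=B(\varphi_1)-4F(\varphi_1),\qquad W_2=F(\varphi_2)-4B(\varphi_2),\qquad W_3=B(\varphi)-4F(\varphi).$$
Each $W_j$ lies in $6\mathcal N$ by Lemma 6. This proves (3).

*Bound 1.* If $a(x)<\infty$, then $\mathbb EU(x)\ge1$. Chebyshev's inequality gives
$$\mathbb EZ_1\le8\int\frac{\operatorname{Var}U(x)}{a(x)}\,\mu(dx).$$
Consider $G(y)=k(\cdot,y)/\sqrt{a(\cdot)}\in L^2(\mu)$. Since $k/a\le w$,
$$|G(y)|^2\le\int(kw)(x,y)\,\mu(dx)\le2K .$$
Lemma 8 and stationarity give $\int\operatorname{Var}(U)/a\,d\mu\le4Kv_n$. So $\mathbb EZ_1\le32Kv_n$. The same argument applies to $Z_2$.

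*Bound 2.* We may assume $\mu(\bar w)<\infty$. Both $\iint k^2/a\,d\mu\,d\mu$ and $\iint k^2/b\,d\mu\,d\mu$ are at most $\iint kw\,d\mu\,d\mu\le2\mu(\bar w)$.

Write $k_x=k(x,\cdot)$. By stationarity, $U(x)-\mathbb EU(x)$ has the law of $Y_1(x)+Y_2(x)$, where
$$Y_1(x)=\frac1n\sum_{i<n}\big[k_x(X_{i+q})-P^qk_x(X_i)\big],\qquad Y_2(x)=\frac1n\sum_{i<n}\big[P^qk_x(X_i)-\mu(k_x)\big].$$
Terms of $Y_1$ whose indices differ by at least $q$ are orthogonal, so $\mathbb EY_1(x)^2\le2q\,\mu(k_x^2)/n$. By Fubini's theorem,
$$\int\mathbb E|Y_2(x)|\,\mu(dx)\le\int\mu(dz)\int|P^q(z,\cdot)-\mu|(dy)\int k(x,y)\,\mu(dx)\le4\beta_q .$$
When $a(x)<\infty$, we have $\mathbb P(U(x)<1/2)\le16\,\mathbb EY_1(x)^2+4\,\mathbb E|Y_2(x)|$. Multiply by $2/a$, integrate, and use $a\ge1$ in the second term. This gives
$$\mathbb EZ_1\le128\,q\,\mu(\bar w)/n+32\beta_q .$$
The same calculation with $k(\cdot,y)$ and $b$ bounds $\mathbb EZ_2$. ∎

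## 4. Proof of Theorem 1

### The estimator

We select among lattice points by pairwise tests, following Birgé [5], Baraud and Birgé [3], and Sart [12].

One new term is needed. Theorem 5 concerns transitions that the chain can make, so it detects a candidate that is too small. A candidate that is too large may be wrong only on rows that were never visited. We therefore bias each comparison towards the smaller candidate, using
$$Q(t,s)=\iint(t-s)\,|t-s|\,dx\,dy .$$
This antisymmetric quantity satisfies
$$2\|(r-t)_+\|^2+Q(t,r)=\|t-r\|^2.\tag{4}$$

Set
$$\tau=f_0/640,\qquad\varepsilon=129\kappa/n,\qquad\eta^2=16\varepsilon/\tau .$$
Fix an orthonormal basis of each $S_m$ and take the lattice of elements with coordinates in $\eta\mathbb Z$. Let $\mathcal U$ be the disjoint union of these lattices. For $u$ in the lattice of $S_m$, let $\bar u$ be its pointwise projection on $J$, and put
$$\operatorname{pen}(u)=\varepsilon(D_m+\Delta_m)+\tau\|u-\bar u\|^2+\|u-\bar u\|_n^2 .$$
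Since $r$ takes values in $J$, we have pointwise
$$|\bar u-r|\le|u-r|,\qquad|u-\bar u|\le|u-r|.\tag{5}$$

For $J$-valued $t,s\in L^2(A)$ define, with $0/0=0$,
$$\text{(Q)}\qquad T(t,s)=\frac1n\sum_{i<n}\Big[\int(t^2-s^2)(X_i,y)\,dy-2(t-s)(X_i,X_{i+1})\Big],$$
$$\text{(H)}\qquad T(t,s)=\frac1n\sum_{i<n}\Big[2\int(t^2-s^2)(X_i,y)\,dy-8\,\frac{t-s}{t+s}(X_i,X_{i+1})\Big].$$
The first is a difference of Lacour's contrasts. The second uses the test function of ρ-estimation [3]. Finally let
$$\mathbf T(u,u')=T(\bar u,\bar u')+\tau Q(\bar u,\bar u')+\operatorname{pen}(u)-\operatorname{pen}(u'),\qquad\operatorname{crit}(u)=\sup_{u'\in\mathcal U}\mathbf T(u,u').$$
Note that $\mathbf T$ is antisymmetric. Let $\hat u$ be the first element, in a fixed enumeration of $\mathcal U$, with $\operatorname{crit}(\hat u)\le\inf\operatorname{crit}+\kappa/n$. The estimator $\hat r$ is the projection of $\hat u$ on $J$.

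For the analysis, fix a model $m^*$ and choose $u^*$ in its lattice with
$$\|u^*-r\|^2\le d^2(r,S_{m^*})+D_{m^*}\eta^2/4.\tag{6}$$
Write $s=\bar u^*$. For a generic $u\in\mathcal U$ write $t=\bar u$.

### Step 1: the test controls the empirical norm

We claim that
$$\tfrac12\|t-r\|_n^2-11\|s-r\|_n^2-T(t,s)\in(128\kappa/n)\,\mathcal N.\tag{7}$$
Put $\psi=(t-s)/(4M)$ in (Q) and $\psi=(t-s)/(t+s)$ in (H), so that $|\psi|\le1$. Define
$$\zeta=\frac1n\sum_{i<n}\Big[\psi(X_i,X_{i+1})-\int(\psi\pi)(X_i,y)\,dy\Big],\qquad\bar T=T(t,s)+8\kappa\zeta .$$
In both problems,
$$\bar T\ge\|t-r\|_n^2-10\|s-r\|_n^2,\qquad\kappa\psi^2\pi\le(t-r)^2+(s-r)^2.\tag{8}$$

In (Q) this holds because $\bar T=\|t-r\|_n^2-\|s-r\|_n^2$ and $\kappa\psi^2\pi\le(t-s)^2/16$.

In (H) put $z=(t+s)/2$ and $\delta=(t-s)/2$, so that $\psi z=\delta$. Then
$$\psi r^2-\frac{t^2-s^2}4=2\delta(r-z)+\psi(r-z)^2\le\frac54(s-r)^2-\frac18(t-r)^2 .$$
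Here we used $2\delta(r-z)=\frac12[(s-r)^2-(t-r)^2]$ and $(r-z)^2\le\frac38(t-r)^2+\frac34(s-r)^2$. Multiplying by $-8$ and integrating gives the first part of (8). The second part follows from
$$(\psi r)^2=(\delta+\psi(r-z))^2\le2\delta^2+2(r-z)^2=(t-r)^2+(s-r)^2 .$$

Now apply $e^x\le1+x+x^2$, valid for $|x|\le1$, to $x=\psi(X_i,X_{i+1})/16$, and condition successively on the past. With (8) this gives
$$\frac{n\zeta}{16}-\frac n{256\kappa}\big(\|t-r\|_n^2+\|s-r\|_n^2\big)\in\mathcal N .$$
Multiply by $128\kappa/n$ and use the first part of (8) to obtain (7).

### Step 2: the empirical norm controls underestimation

We claim that there is $Z'\ge0$, not depending on $u$, such that
$$\|(r-t)_+\|_f^2-80\|t-r\|_n^2-12\|u-t\|_n^2-\kappa Z'\in(144\kappa/n)\,\mathcal N,\tag{9}$$
$$\kappa\,\mathbb EZ'\le256\,\kappa R_n+14f_1\|u^*-r\|^2.\tag{10}$$

*Cases (a) and (b).* Since $f(X_1)>0$ almost surely, $\nu$ has density $\pi(x,y)1_{\{f(y)>0\}}/f(y)$ relative to $\mu\otimes\mu$. Let
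$$\varphi=\frac{(r-t)_+^2}{\kappa\pi}.$$
As $t\ge0$ and $r^2\le\kappa\pi$, this function takes values in $[0,1]$. With $\Gamma=A$,
$$\kappa\,\nu(\varphi)=\|(r-t)_+\|_f^2,\qquad\kappa F(\varphi)\le n\|t-r\|_n^2 .$$

For (b), apply Theorem 5 with $\Gamma=A$ and $\bar w=(M/f)1_{A_2\cap\{f>0\}}$. Then $\mu(\bar w)\le M\lambda(A_2)$, and we take $Z'=Z$.

For (a), apply it to $\varphi1_\Gamma$ with $\Gamma=A\cap\{\pi\le K\}$, on which $w\le K/f_2$. Take $Z'=Z+\nu(A\setminus\Gamma)$.

*Case (c).* Let $\Omega$ be the event that $\mu(g^2)\le\frac2n\sum_{i<n}g(X_i)^2$ for all $g\in\mathcal G$. On $\Omega$ we have $\|u-u^*\|_f^2\le2\|u-u^*\|_n^2$. By (5), on $\Omega$,
$$\|(r-t)_+\|_f^2\le\|u-r\|_f^2\le12\big(\|u-t\|_n^2+\|t-r\|_n^2+\|u^*-r\|_n^2\big)+2\|u^*-r\|_f^2 .$$
Off $\Omega$, use $\|(r-t)_+\|_f^2\le\|r\|_f^2\le\kappa$. The variable in (9) is therefore nonpositive if we set
$$\kappa Z'=\kappa1_{\Omega^c}+12\|u^*-r\|_n^2+2\|u^*-r\|_f^2 .$$

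It remains to show that $\mathbb P(\Omega^c)\le4R_n$. Let $\Phi$ be the column vector formed by an $L^2(\mu)$-orthonormal basis of $\mathcal G$. Then $|\Phi|^2\le\Lambda$, and so $\dim\mathcal G\le\Lambda$. Split $\{0,\dots,n-1\}$ into residue classes modulo $q$. Berbee's coupling [4, 15] gives variables $X_i^*$, i.i.d. with law $\mu$ within each class, such that $\mathbb P(X_i\ne X_i^*)\le\beta_q$.

We use the matrix Chernoff bound [13] in the following form. A sum of $n'$ i.i.d. positive semidefinite $N\times N$ matrices with mean $I$ and norm at most $\Lambda$ dominates $\frac34n'I$, except with probability at most $Ne^{-n'/(32\Lambda)}$. Applied in each class, it gives
$$\sum_{i<n}\Phi\Phi^\top(X_i^*)\succeq\tfrac34nI$$
except with probability at most $q\Lambda e^{-\lfloor n/q\rfloor/(32\Lambda)}$.

By Markov's inequality, at most $n/(4\Lambda)$ indices have $X_i\ne X_i^*$, except with probability at most $4\Lambda\beta_q$. When both good events hold, $\sum_{i<n}\Phi\Phi^\top(X_i)\succeq\frac12nI$, which is the event $\Omega$. This proves (10).

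### Step 3: a union bound without logarithmic loss

Add $1/320$ times (9) to (7), and use $\|\cdot\|_f^2\ge f_0\|\cdot\|^2$. Since $128+144/320<129$,
$$W_u:=\tfrac14\|t-r\|_n^2+2\tau\|(r-t)_+\|^2-11\|s-r\|_n^2-\|u-t\|_n^2-\kappa Z'-T(t,s)\in\varepsilon\mathcal N .$$
For $u$ in the lattice of $S_m$, put
$$p_u=\exp\big(-D_m-\Delta_m-2\|u-r\|^2/\eta^2\big).$$
For every real $z$ we have $\sum_{j\in\mathbb Z}e^{-2(j-z)^2}\le1+\int e^{-2x^2}dx<e$. Projecting $r$ on $S_m$ and summing coordinate by coordinate gives $\sum_up_u\le\sum_me^{-\Delta_m}\le1$.

By Jensen's inequality, $Y=\log(1+\sum_up_ue^{W_u/\varepsilon})$ satisfies $\mathbb EY\le\log2$. Simultaneously for all $u$,
$$W_u\le\varepsilon Y-\varepsilon\log p_u\le\varepsilon Y+\varepsilon(D_m+\Delta_m)+\frac\tau4\|u-t\|^2+\frac\tau4\|t-r\|^2.\tag{11}$$
The last step uses $\|u-r\|^2\le2\|u-t\|^2+2\|t-r\|^2$ and $4\varepsilon/\eta^2=\tau/4$.

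### Step 4: conclusion

Between $x$ and $x+\delta$, the function $x\mapsto x|x|$ changes by at most $2|x\delta|+\delta^2\le x^2/2+3\delta^2$. Hence
$$Q(t,s)\ge Q(t,r)-\tfrac12\|t-r\|^2-3\|s-r\|^2 .$$
Combine this with (4), (11) and the definition of the penalty. For all $u\in\mathcal U$,
$$\mathbf T(u,u^*)\ge\tfrac14\|\bar u-r\|_n^2+\tfrac\tau4\|\bar u-r\|^2-\xi,\tag{12}$$
where
$$\xi=11\|s-r\|_n^2+3\tau\|s-r\|^2+\operatorname{pen}(u^*)+\kappa Z'+\varepsilon Y .$$
By antisymmetry, (12) gives $\operatorname{crit}(u^*)\le\xi$. Thus $\mathbf T(\hat u,u^*)\le\operatorname{crit}(\hat u)\le\xi+\kappa/n$. Using (12) again at $u=\hat u$,
$$\tfrac14\|\hat r-r\|_n^2+\tfrac\tau4\|\hat r-r\|^2\le2\xi+\kappa/n .$$
By (5) and (10),
$$\mathbb E\xi\le27f_1\|u^*-r\|^2+\varepsilon(D_{m^*}+\Delta_{m^*}+1)+256\,\kappa R_n .$$
Insert (6) and the values of $\tau,\varepsilon,\eta$. Since $m^*$ was arbitrary, (2) follows. ∎

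**Remark (unknown $f_0$).** Consider (Q) on $[0,1]^2$, and let $f_*>0$ be the essential infimum of $f$ on $[0,1]$. Let $\hat f$ be the minimum of the histogram of $X_0,\dots,X_{n-1}$ over $N_n$ equal cells of $[0,1]$, where $N_n\to\infty$ arbitrarily slowly.

By Lebesgue differentiation, the smallest cell average of $f$ lies in $[f_*,2f_*]$ for $n\ge n_0(f)$. Chebyshev's inequality then gives $\hat f\in[f_*/2,3f_*]$, except with probability at most $4N_n^3v_n/f_*^2$.

Run the procedure with $f_0$ equal to the largest integer power of $2$ not exceeding $\hat f/3$, and output $0$ if $\hat f=0$. On the good event this choice takes at most four values, all in $(f_*/12,f_*]$. Summing the corresponding risks gives (2) with $f_0=f_*$ for $n\ge n_0(f)$, with the additional term $CM^2N_n^3v_n/f_*^2$.

## 5. Proofs of Theorem 3 and Proposition 4

### The upper bound

For $m=(j_0,j_1,j_2)$ with $j_0\ge1$ and $j_1,j_2\ge0$, let $S_m$ consist of the piecewise polynomials of degree less than $j_0$ in each variable, on the regular $2^{j_1}\times2^{j_2}$ grid. Then $D_m=j_0^22^{j_1+j_2}$. The weights $\Delta_m=j_0+j_1+j_2+2\le3D_m$ satisfy $\sum_me^{-\Delta_m}=(e-1)^{-3}<1$.

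For $j_0=\lfloor\max_i\sigma_i\rfloor+1$, the standard approximation theorem ([8]; see [9, §7.3]) states that
$$d(r,S_m)\le C_\sigma|r|_\sigma\,(2^{-j_1\sigma_1}+2^{-j_2\sigma_2}).$$
Choose $2^{j_i}\asymp n^{\theta/(2\sigma_i)}$ for $i=1,2$. Since $\theta/\bar\sigma=1-\theta$, both $d^2(r,S_m)$ and $D_m/n$ are $O(n^{-\theta})$.

By (1), $v_n=O(n^{-\gamma})$ if $\gamma<1$, and $v_n=O(n^{-1}\log n)$ if $\gamma\ge1$. As $\theta<1$, Theorem 1(a) gives the bound $O(n^{-\min(\theta,\gamma)})$, uniformly over the class.

### The lower bound $n^{-\theta}$

This is the usual hypercube construction, as in [9]. We check that it stays in our class.

Fix $p$ with $f_0<p<\min(1,f_1,M)$, and let $g_p=p1_{[0,1]}+(1-p)1_{(1,2]}$. Take a nonzero $\chi\in C_c^\infty(0,1)$ with $\int\chi=0$ and $|\chi|\le1$. Put $N_i=\lceil n^{\theta/(2\sigma_i)}\rceil$ and $\varepsilon_n=c\,n^{-\theta/2}$, with $c>0$ small. For signs $z=(z_{jl})$ let
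$$\pi_z(x,y)=g_p(y)+\Psi_z(x,y),\qquad\Psi_z(x,y)=\varepsilon_n\sum_{j=0}^{N_1-1}\sum_{l=0}^{N_2-1}z_{jl}\,\chi(N_1x-j)\chi(N_2y-l).$$
For small $c$, these are irreducible transition densities with $p/2\le\pi_z\le M$ on $A$.

All row and column integrals of $\Psi_z$ vanish. So $g_p$ is stationary, and the $q$-step density is $g_p$ plus the $q$-fold composition of $\Psi_z$. Hence $\beta_q\le\varepsilon_n^q\le c_0q^{-\gamma}$ for all $q$, if $c$ is small.

In either problem, the target $r_z$ differs from a constant by $O(\varepsilon_n)$ on $A$. Its partial derivatives of order $j\ge1$ in direction $i$ are $O(\varepsilon_nN_i^j)$. Thus
$$\omega_i(r_z,h)\le C\varepsilon_n\min(1,N_ih)^{\lfloor\sigma_i\rfloor+1}\le C\varepsilon_n(N_ih)^{\sigma_i},$$
and $|r_z|_\sigma\le L$ for small $c$.

Flipping one sign changes $r_z$ on one cell only, by a squared norm of order $\varepsilon_n^2/(N_1N_2)$. The two chains have the same initial law. By the chain rule and the χ² bound, the Kullback–Leibler divergence between their path laws is at most $Cn\varepsilon_n^2/(N_1N_2)\le Cc^2$. Assouad's lemma [14, Theorem 2.12] gives a minimax risk at least of order $\varepsilon_n^2\asymp n^{-\theta}$.

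### Chains with two regimes

Both remaining lower bounds use one construction. Let $h_0,h_1$ be probability densities with disjoint supports, and let $0<\delta<1$ and $N\ge2$. Put $\iota(x)=1_{\{h_1(x)>0\}}$ and
$$f=(1-\delta)h_0+\delta h_1,\qquad\pi(x,y)=(1-1/N)\,h_{\iota(x)}(y)+f(y)/N .$$
This chain is irreducible with stationary density $f$. Its $q$-step density is $f+(1-1/N)^q(h_{\iota(x)}-f)$. Therefore
$$\beta_q=2\delta(1-\delta)(1-1/N)^q\le2\delta\,(\gamma N/q)^\gamma .$$
So $\beta_q\le c_0q^{-\gamma}$ for all $q$ whenever $\delta N^\gamma\le c_1:=c_0/(2\gamma^\gamma)$.

We also use the two-point bound. If two path laws with targets $r,r'$ both dominate a measure of mass $b_0$, then every estimator has risk at least $b_0\|r-r'\|^2/4$ under one of them. This follows from $\|\tilde r-r\|^2+\|\tilde r-r'\|^2\ge\|r-r'\|^2/2$.

### The lower bound $n^{-\gamma}$

Take $N=n$, $\delta=c_1n^{-\gamma}$, $h_1=1_{(2,3]}$ and $h_0=g_p$, for two fixed distinct values of $p$ in $(f_0,\min(1,f_1,M))$.

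On $A$ the transition density is the constant $p(1-\delta/n)$, and $f=(1-\delta)p$ on $[0,1]$. So both chains lie in $\mathcal C(\sigma,\gamma)$ for large $n$, and the distance between their targets is bounded away from zero.

The two path laws coincide on the event that all observations lie in $(2,3]$. This event has probability at least $\delta(1-1/n)^n\ge\delta/4$. The two-point bound gives a risk at least of order $n^{-\gamma}$, which completes the proof of Theorem 3. ∎

### Proof of Proposition 4

Take $\delta=(c_1n^{-\gamma})^{1/(1+\gamma)}$ and $N=n\delta$, so that $\delta N^\gamma=c_1$ and $N\to\infty$. Let $h_0$ be uniform on $(\delta,1]$. Let $h_1$ be the equal mixture of the uniform laws on $[0,\delta]$ and on $I$, where $I=[2,3]$ for the first chain and $I=[4,5]$ for the second.

For both chains, $f=1/2$ on $[0,\delta]$ and $f=1$ on $(\delta,1]$. For the first, $\pi\le1$ on $A$ and $\pi\ge1/4$ on $[0,\delta]\times[2,3]$. For the second, $\pi=0$ on $A$. The targets therefore span a one-dimensional space, and their squared distance is at least $\delta/16$.

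The two path laws coincide on the event that all observations lie in $(\delta,1]$. This event has probability $(1-\delta)(1-1/n)^n\ge1/8$ for large $n$. The two-point bound gives a risk of at least $\delta/512$. ∎
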